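\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,stmaryrd,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\cs}{2^\omega}
\newcommand{\str}{2^{<\omega}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\llb}{\llbracket}
\newcommand{\rrb}{\rrbracket}
\newcommand{\MLR}{\mathsf{MLR}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\rate}{\mathrm{rate}}
\newcommand{\D}{\mathcal{D}}

\title{Extracting Martin-L\"of Randomness from Unknown Ergodic Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the preservation of Martin-L\"of randomness when the underlying measure on $\cs$ is ergodic but is neither computable nor known to the map being applied. The work rests on a preservation theorem for maps built from random tables. It holds for all stationary measures at once, including those that depend on the tables.

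We prove that for every $\theta<1$ there is a single Turing functional that turns every sequence that is random for any ergodic measure $\mu$ of positive entropy into a Martin-L\"of random sequence, producing asymptotically at least $\theta h(\mu)$ bits per input bit. No mixing or computability assumption is made on $\mu$. Next, we show that every random continuous function on $\cs$ is itself such an extractor for all ergodic measures of entropy greater than $2/3$, and that this threshold is sharp. Finally, we show that the first theorem is best possible in three respects: it fails for $\theta=1$, it fails if atomless measures of entropy zero are admitted, and it fails if the output is required to be exactly uniform.
\end{abstract}

\maketitle

\section{Introduction}

This paper has two aims: (1) to convert the sequences that are random for an arbitrary ergodic measure into Martin-L\"of random sequences, by one algorithm that is told nothing about the measure and loses almost none of its entropy; and (2) to determine what an algorithmically random continuous function does to such sequences.

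The first problem begins with von Neumann \cite{vN}, who showed how to obtain fair bits from a coin of unknown bias. Elias \cite{Elias} and Peres \cite{Peres} did so at rates approaching the entropy of the coin. Markov chains with unknown transition probabilities were treated in, among other places, \cite{Elias}, \cite{Blum}, \cite{ZB}, and \cite{SW}. For general ergodic sources, Visweswariah, Kulkarni, and Verd\'u \cite{VKV} showed that universal compression produces bits whose divergence from uniformity is negligible per symbol. This is the analogue of having effective dimension one, which is much weaker than randomness: by a theorem of Greenberg and Miller \cite{GM}, a sequence of effective dimension one need not even compute a random sequence.

In algorithmic randomness, Levin \cite{ZL} and Kautz \cite{Kautz} proved that every noncomputable sequence that is random for a computable measure computes a Martin-L\"of random sequence. Their procedure, whose rate was studied by Cenzer and Porter \cite{CenP}, needs access to the measure. Bienvenu and Monin \cite{BM} asked what can be done when only a class containing the measure is known, and obtained extraction for classes that are effectively compact and effectively orthogonal. The ergodic measures lie in no such class, since they are dense among the stationary measures.

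The second problem comes from the work of Culver and Porter \cite{CP}. They used the preservation of randomness and the no randomness ex nihilo principle to relate random closed sets, random measures, and the random continuous functions of \cite{BBCRW}. One of their results is that the range of a random continuous function $F$ has positive Lebesgue measure, which they approach through the image of the Lebesgue measure under $F$. Here we ask which other measures are carried by $F$ to absolutely continuous ones. The two problems turn out to have a common solution.

The usual preservation theorem says that a computable map sends $\mu$-random sequences to sequences that are random for the image of $\mu$. We need the output to be random for the Lebesgue measure, whatever $\mu$ may be. For one fixed $\mu$ of positive entropy, random hashing achieves this. The difficulty is that $\mu$ is chosen after the hash functions. Without stationarity, a source of almost full entropy can then bias the output \cite{SV}. A stationary source can do so as well, but it must bias the hash values of all shifted copies of the input at the same time. We show that this forces its entropy per symbol to drop between two block lengths of the same order. The entropy per symbol can drop by at most $1$ over all scales together, so the total advantage available to a gambler is finite. The proof combines a version of the deletion method of R\"odl and Ruci\'nski \cite{RR} with a telescoping sum of the kind used in Tao's entropy decrement argument \cite{Tao}.

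The paper is arranged as follows. Section \ref{sec-background} fixes notation, and Section \ref{sec-aro} recalls what we need about random sequences and random continuous functions. Section \ref{sec-preservation} contains the general preservation theorem. In Section \ref{sec-extractor} we deduce our main result, Theorem \ref{thm-main}: for each $\theta<1$, one Turing functional extracts Martin-L\"of randomness at rate at least $\theta h(\mu)$ from every ergodic measure $\mu$ of positive entropy. In Section \ref{sec-rcf} we prove that a random continuous function sends every ergodic measure of entropy above $2/3$ to an absolutely continuous measure, and every one of positive entropy below $2/3$ to a singular measure. In Section \ref{sec-limits} we show that Theorem \ref{thm-main} cannot be extended to $\theta=1$, to entropy zero, or to exactly uniform output. We also show there that the last two become possible once no rate is demanded.

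\section{Background}\label{sec-background}

\subsection{Some measure theory and ergodic theory}

We write $\str$ for the set of finite binary strings, $\bits^n$ for those of length $n$, and $\epsilon$ for the empty string. For a string or sequence $x$, we let $x[i,j)=x(i)\cdots x(j-1)$ and $x\uh n=x[0,n)$, with the convention that $x\uh n=x$ if $|x|<n$. The cylinder of all sequences extending $\sigma$ is $\llb\sigma\rrb$. A \emph{measure} is a Borel probability measure on $\cs$, and $\mu(\sigma)$ abbreviates $\mu(\llb\sigma\rrb)$. The Lebesgue measure is $\lambda$. Logarithms are to base $2$.

Let $T$ be the left shift on $\cs$. A measure is \emph{stationary} if it is $T$-invariant, and \emph{ergodic} if in addition every invariant set has measure $0$ or $1$. For stationary $\mu$, put
\[
H_n=H_n(\mu)=-\sum_{\sigma\in\bits^n}\mu(\sigma)\log\mu(\sigma).
\]
We use the following standard facts (see \cite{ShieldsBook} and \cite{Walters}). Both $H_n/n$ and $H_{n+1}-H_n$ are non-increasing and converge to the \emph{entropy} $h(\mu)\in[0,1]$. The stationary measures form a compact metrizable space, on which $h$ is affine and upper semicontinuous. The ergodic measures form a $G_\delta$ subset of this space.

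By a \emph{Markov measure} we always mean a stationary Markov measure of some finite order whose transition probabilities are all positive. Such a measure $\mu$ is ergodic, and there is a constant $D$ with
\begin{equation}\label{eq-markov}
\mu(\sigma)\mu(\tau)\le D\mu(\sigma\tau)\qquad\text{for all }\sigma,\tau\in\str.
\end{equation}
If $\nu$ is stationary and has full support, its \emph{$n$-th Markov approximation} is the Markov measure of order $n-1$ that agrees with $\nu$ on $\bits^n$. Its entropy is $H_n(\nu)-H_{n-1}(\nu)\ge h(\nu)$.

\subsection{Some computability theory}

A \emph{functional} is a map $\Phi\colon\str\to\str$ such that $\sigma\preceq\tau$ implies $\Phi(\sigma)\preceq\Phi(\tau)$. It is a \emph{Turing functional} if it is computable. For $x\in\cs$ we put $\Phi(x)=\bigcup_n\Phi(x\uh n)$, and $\dom(\Phi)$ is the set of $x$ for which $\Phi(x)$ is infinite. The \emph{rate} of $\Phi$ along $x$ is
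\[
\rate_\Phi(x)=\liminf_{n\to\infty}\frac{|\Phi(x\uh n)|}{n}.
\]
When $\mu(\dom(\Phi))=1$, the image of $\mu$ under $\Phi$ is denoted $\mu_\Phi$.

An oracle $z$ \emph{computes} a measure $\mu$ if the reals $\mu(\sigma)$ are $z$-computable uniformly in $\sigma$. Prefix-free Kolmogorov complexity relative to $z$ is denoted $K^z$.

\section{Algorithmically random objects}\label{sec-aro}

We collect here the definitions and known results on which the later sections depend. Results published for computable measures are stated in their relativized forms. A general reference is \cite{DH}.

\subsection{Algorithmically random sequences}

\begin{definition}
Let $z$ compute $\mu$. A \emph{$\mu$-test relative to $z$} is a uniformly $\Sigma^{0,z}_1$ sequence $(U_s)_{s\in\omega}$ with $\mu(U_s)\le2^{-s}$. We write $\MLR^z_\mu$ for the set of sequences that lie outside $\bigcap_sU_s$ for every such test. A sequence is \emph{$\mu$-random} if it belongs to $\MLR^z_\mu$ for some $z$ that computes $\mu$.
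\end{definition}

This is the usual notion of randomness for an arbitrary measure \cite{RS}. The $\lambda$-random sequences are the \emph{Martin-L\"of random} ones.

\begin{proposition}\label{prop-basic}
Let $z$ compute $\mu$.
\begin{itemize}
\item[(i)] If $x\in\MLR^z_\mu$ and $R$ is a computable measure, then $R(x\uh n)=O(\mu(x\uh n))$.
\item[(ii)] (Solovay) If $x\in\MLR^z_\mu$ and the sets $U_s$ are uniformly $\Sigma^{0,z}_1$ with $\sum_s\mu(U_s)<\infty$, then $x$ lies in only finitely many $U_s$.
\item[(iii)] (Levin, Schnorr) $y\in\MLR^z_\lambda$ if and only if $K^z(y\uh n)\ge n-O(1)$.
\end{itemize}
\end{proposition}

\begin{theorem}[Preservation of randomness and no randomness ex nihilo; see \cite{CP}, \cite{Rute}]\label{thm-por}
Let $z$ compute $\mu$, and let $\Phi$ be a Turing functional with $\mu(\dom(\Phi))=1$. Then $\MLR^z_\mu\subseteq\dom(\Phi)$ and $\Phi(\MLR^z_\mu)=\MLR^z_{\mu_\Phi}$.
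\end{theorem}

\begin{theorem}\label{thm-smb}
Let $\mu$ be ergodic, let $z$ compute $\mu$, and let $x\in\MLR^z_\mu$.
\begin{itemize}
\item[(i)] (V'yugin \cite{Vyugin}) Each string $\sigma$ occurs in $x$ with limiting frequency $\mu(\sigma)$.
\item[(ii)] (Hochman \cite{Hochman}, Hoyrup \cite{Hoyrup}) Both $-\frac1n\log\mu(x\uh n)$ and $\frac1nK^z(x\uh n)$ converge to $h(\mu)$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rmk-ac}
Suppose that $\Phi(\MLR^z_\mu)\subseteq\MLR^z_\lambda$ for every $z$ that computes some fixed oracle. Then $\mu_\Phi\ll\lambda$. Indeed, any $\lambda$-null set is covered by a $\lambda$-test relative to some such $z$, so its preimage is disjoint from $\MLR^z_\mu$.
\end{remark}

\subsection{Algorithmically random continuous functions}

A sequence $\xi\in3^\omega$ assigns a label in $\{0,1,2\}$ to each non-empty binary string, the strings being taken in length-lexicographic order. Let $F_\xi(\sigma)$ be obtained by listing the labels of $\sigma\uh1,\sigma\uh2,\dots,\sigma$ and erasing every $2$. Then $F_\xi$ is a functional, and we call $\xi$ its \emph{code}.

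\begin{definition}[\cite{BBCRW}]
A \emph{random continuous function} is a function $F_\xi$ whose code $\xi$ is Martin-L\"of random for the uniform measure on $3^\omega$.
\end{definition}

It is shown in \cite{BBCRW} that every random continuous function is defined on all of $\cs$.

\section{Randomness preservation for stationary measures}\label{sec-preservation}

The maps in this section work in stages. For a rational $\rho\in(1,2]$, define
\[
n_0=1,\qquad n_{j+1}=\lceil\rho n_j\rceil,
\]
so that $\rho n_j\le n_{j+1}\le2n_j$ and $n_{j+1}/n_j\to\rho$. At stage $j$ the first $n_j$ bits of the input are looked up in a table, and the entry found there is used to lengthen the output.

\begin{definition}
A \emph{scheme} consists of a rational $\rho\in(1,2]$, a computable sequence of non-empty finite sets $V_j$, and a computable sequence of maps
\[
o_j\colon\bits^{n_{j+1}}\times V_j\to\str
\]
that are \emph{fair}: for each $u$, any two strings of the same length have equally many preimages under $o_j(u,\cdot)$. A \emph{table} for stage $j$ is a map $f_j\colon\bits^{n_j}\to V_j$. Given tables $f=(f_j)_{j\in\omega}$, we put
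\[
Y_0(x)=\epsilon,\qquad Y_{j+1}(x)=Y_j(x)^\frown o_j\bigl(x\uh n_{j+1},f_j(x\uh n_j)\bigr),\qquad Y(x)=\bigcup_jY_j(x).
\]
\end{definition}

The string $Y_j(x)$ depends only on $x\uh n_j$ and $f_0,\dots,f_{j-1}$, so we also write $Y_j(u)$ for strings $u$ of length at least $n_j$.

\begin{theorem}\label{thm-scheme}
For every scheme there are conditions $C_j$ on $(f_0,\dots,f_j)$, decidable uniformly in $j$, with the following properties.
\begin{itemize}
\item[(i)] For any $f_0,\dots,f_{j-1}$, the proportion of tables $f_j$ for which $C_j$ fails is at most $2^{-j-1}$.
\item[(ii)] Suppose that $f$ satisfies all but finitely many $C_j$. Let $\mu$ be any stationary measure, let $z$ compute $f$ and $\mu$, and let $x\in\MLR^z_\mu$. If $Y(x)$ is infinite and
\begin{equation}\label{eq-gap}
\limsup_{j\to\infty}\frac{|Y_{j+1}(x)|}{n_j}<\liminf_{j\to\infty}\frac{-\log\mu(x\uh n_j)}{n_j},
\end{equation}
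then $Y(x)\in\MLR^z_\lambda$.
\end{itemize}
\end{theorem}

We prove this through a series of lemmas. The first two concern a single stage. For these, fix positive integers $k\le n\le n'$, a multiple $\ell$ of $k$ with $\ell\ge n'+k$, a positive integer $L$, and a non-empty finite set $V$.

A \emph{bet} is a function $d\colon\bits^{n'}\times V\to\mathbb{Q}_{>0}$ such that, for each $u$, the average of $d(u,v)$ over $v\in V$ is at most $1$. For a table $f\colon\bits^n\to V$ we write
\[
d^f(u)=d\bigl(u,f(u\uh n)\bigr).
\]
A \emph{model} is a function $q$ on $\bits^k$ whose values are non-negative integer multiples of $2^{-k-1}$ with sum at most $1$. The number of models is $\binom{3\cdot2^k}{2^k}\le2^{3\cdot2^k}$.

Let $w\in\bits^\ell$. We write $Q(w)$ for the product of the values of $q$ on the $\ell/k$ consecutive blocks of length $k$ that make up $w$. For $i<k$ we put $w_i=w[i,i+n')$, and we call the strings $w_i\uh n$ the \emph{keys} of $w$. For $S\subseteq\bits^n$, define
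\[
G_S(w)=\prod_{\substack{i<k\\ w_i\uh n\notin S}}d^f(w_i),\qquad Z(S)=\sum_{w\in\bits^\ell}Q(w)G_S(w).
\]
Thus $G_S(w)$ is the gain from placing the same bet on $k$ consecutive shifts of $w$, skipping those whose key is in $S$. We say that $f$ \emph{tames} $d$ if for every model $q$ there is a set $S$ with $|S|\le2^k+kL$ and $Z(S)\le2$. This is a decidable property of finite objects.

\begin{lemma}\label{lem-deletion}
For each bet $d$, the proportion of tables that do not tame $d$ is at most $2^{3\cdot2^k-L}$.
\end{lemma}

\begin{proof}
Fix a model $q$, and choose $f$ uniformly at random. Let $P$ be the set of strings of length $n$ that have a period less than $k$, so that $|P|<2^k$. If $w_i\uh n=w_{i'}\uh n$ with $i<i'<k$, then this key has period $i'-i$. Hence no key outside $P$ occurs twice in the same $w$.

For a tuple $(w^1,\dots,w^L)$ of strings of length $\ell$, let $S_t$ consist of $P$ together with the keys of $w^1,\dots,w^{t-1}$. Then $|S_t|\le2^k+kL$. Put
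\[
X=\sum_{w^1,\dots,w^L}\ \prod_{t=1}^LQ(w^t)\,G_{S_t}(w^t).
\]
For a fixed tuple, the factors $d^f(w^t_i)$ occurring in the product consult $f$ at pairwise distinct keys. They are therefore independent, and each has mean at most $1$. Since $\sum_wQ(w)\le1$, the mean of $X$ is at most $1$.

Now suppose that $Z(S)>2$ for every $S$ of size at most $2^k+kL$. Summing first over $w^L$, then over $w^{L-1}$, and so on, we obtain $X\ge2^L$. By Markov's inequality, this has probability at most $2^{-L}$. The lemma follows by summing over the models.
\end{proof}

The next lemma says that a stationary measure can make a tamed bet profitable only by losing entropy between the lengths $k$ and $\ell$.

\begin{lemma}\label{lem-entropy}
Suppose that $f$ tames $d$, and let $\mu$ be stationary. Then there is a set $S\subseteq\bits^n$ with $|S|\le2^k+kL$ such that
\[
\int_{\{x\,:\,x\uh n\notin S\}}\log d^f(x\uh n')\,d\mu(x)\le\frac{\ell}{k}\Bigl(\frac{H_k}{k}-\frac{H_\ell}{\ell}\Bigr)+\frac{1+\ell/k}{k}.
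\]
\end{lemma}

\begin{proof}
Let $q(\sigma)=2^{-k-1}\lceil2^k\mu(\sigma)\rceil$. This is a model, and $q(\sigma)\ge\mu(\sigma)/2$. Choose $S$ of the required size with $Z(S)\le2$, and let $I$ be the integral in the statement. In the following sums, $w$ ranges over the strings of length $\ell$ with $\mu(w)>0$. By stationarity,
\[
\sum_w\mu(w)\log G_S(w)=kI\qquad\text{and}\qquad\sum_w\mu(w)\log Q(w)\ge-\frac{\ell}{k}(H_k+1).
\]
Jensen's inequality now gives
\[
kI-\frac{\ell}{k}(H_k+1)+H_\ell\le\sum_w\mu(w)\log\frac{Q(w)G_S(w)}{\mu(w)}\le\log Z(S)\le1,
\]
which rearranges to the stated bound.
\end{proof}

The bets that we need to tame come from gambling on the output. A \emph{gambler} is a function $M\colon\str\to[1,\infty)$ such that $M(\epsilon)\le4$, each $2^{|y|}M(y)$ is an integer, and $M(y0)+M(y1)\le2M(y)$ for all $y$. It follows that $M(y)\le2^{|y|+2}$. Gamblers need not be computable.

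\begin{lemma}\label{lem-gambler}
If $U$ is open and $\lambda(U)\le2^{-s}$, then there is a gambler $M$ such that $M(y)\ge2^s$ whenever $\llb y\rrb\subseteq U$.
\end{lemma}

\begin{proof}
The function $A(y)=1+2^{s+|y|}\lambda(U\cap\llb y\rrb)$ is a martingale with $A(\epsilon)\le2$. Put $M(y)=2^{-|y|}(\lceil2^{|y|}A(y)\rceil+1)$. Then
\[
A(y)+2^{-|y|}\le M(y)\le A(y)+2^{-|y|+1}.
\]
Hence the average of $M(y0)$ and $M(y1)$ is at most $A(y)+2^{-|y|}\le M(y)$. The other requirements are immediate.
\end{proof}

We can now define the conditions $C_j$. Fix a scheme. For a pair of rationals $0<\alpha<\beta<1$, let $p$ be least with $2^p\ge6/\alpha$, and put
\[
m_j=\lfloor\alpha n_j\rfloor,\qquad L_j=2^{\lceil\beta n_j\rceil},\qquad s_j=(n_j+1)L_j.
\]
When $m_j\ge1$, let $k_j$ be the largest power of $2$ that is at most $m_j$, and let $\ell_j=2^pk_j$. Then $\ell_j>3n_j\ge n_{j+1}+k_j$. At stage $j$, taming always refers to the parameters
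\[
(k,n,n',\ell,L,V)=(k_j,n_j,n_{j+1},\ell_j,L_j,V_j).
\]
Note that $2^{k_j}+k_jL_j\le s_j$.

Suppose that $f_0,\dots,f_{j-1}$ are given. Consider the following data: a stage $N\le j$, a gambler $M$, and sets $S_i\subseteq\bits^{n_i}$ with $|S_i|\le s_i$ for $N\le i<j$. Call a sequence or sufficiently long string $u$ \emph{alive at stage $j$} if
\[
u\uh n_i\notin S_i\quad\text{and}\quad|Y_{i+1}(u)|\le m_i\qquad\text{for all $i$ with }N\le i<j.
\]
Write $M_j(y)=M(y\uh m_j)$. For $u\in\bits^{n_{j+1}}$ and $v\in V_j$, define
\begin{equation}\label{eq-bet}
d(u,v)=\begin{cases}
M_j\bigl(Y_j(u)^\frown o_j(u,v)\bigr)\big/M_j\bigl(Y_j(u)\bigr)&\text{if $u$ is alive at stage $j$,}\\
1&\text{otherwise.}
\end{cases}
\end{equation}
Since $M_j$ is a supermartingale and $o_j$ is fair, $d$ is a bet. Moreover, $\log d\le m_j+2$.

Let $\D_j(\alpha,\beta)$ be the set of all bets obtained in this way. Only the values of $M$ on strings $y$ of length at most $m_j$ matter, and for such $y$ the number $2^{|y|}M(y)$ is a positive integer that is at most $2^{2m_j+2}$. Any assignment of these values that obeys the defining constraints extends to a gambler. Thus $\D_j(\alpha,\beta)$ is a finite set that can be computed from $\alpha,\beta,f_0,\dots,f_{j-1}$. Counting the choices of $N$, $M$, and the sets $S_i$, we find that $\log|\D_j(\alpha,\beta)|$ is at most
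\[
b_j=j+(2m_j+2)2^{m_j+1}+\sum_{i<j}(n_i+1)s_i.
\]

Fix a computable enumeration of the pairs $(\alpha,\beta)$. A pair is \emph{active} at stage $j$ if it is among the first $j$ pairs, $m_j\ge1$, and
\[
b_j+3\cdot2^{k_j}+2j+2\le L_j.
\]
The left side is at most a polynomial in $n_j$ times $2^{\alpha n_j}+2^{\beta n_j/\rho}$, whereas $L_j\ge2^{\beta n_j}$. So every pair is active at all sufficiently large stages. The condition $C_j$ is that
\begin{quote}
for every pair $(\alpha,\beta)$ active at stage $j$, the table $f_j$ tames every bet in $\D_j(\alpha,\beta)$.
\end{quote}

The last lemma transfers $\lambda$-tests on the output to $\mu$-tests on the input.

\begin{lemma}\label{lem-transfer}
Suppose that $(\alpha,\beta)$ is active and $C_j$ holds at every stage $j\ge N$. Let $\mu$ be stationary and let $\gamma>\beta$. Call $x$ \emph{good at stage $j$} if
\[
|Y_{j+1}(x)|\le m_j\qquad\text{and}\qquad\mu(x\uh n_j)<2^{-\gamma n_j}.
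\]
For open $U$, let $U^\sharp$ be the set of all $x$ such that, for some $J\ge N$, $x$ is good at stages $N,\dots,J$ and $\llb Y_{J+1}(x)\rrb\subseteq U$. Then there is an integer $C\ge1$ such that, for all $s\ge1$ and all open $U$,
\[
\lambda(U)\le2^{-s}\quad\Longrightarrow\quad\mu(U^\sharp)\le C/s.
\]
\end{lemma}

\begin{proof}
Put $\eta(k)=H_k/k$ and
\[
\Delta_j=2^p\bigl(\eta(k_j)-\eta(2^pk_j)\bigr)+\frac{1+2^p}{k_j}+(m_j+2)s_j2^{-\gamma n_j}.
\]
These numbers are non-negative, and we claim that $\sum_{j\ge N}\Delta_j<\infty$. The second terms are summable because $k_j$ grows geometrically, and the third because $\gamma>\beta$. For the first terms, each power of $2$ equals $k_j$ for at most $1+1/\log\rho$ values of $j$, and
\[
\sum_{i\ge0}\bigl(\eta(2^i)-\eta(2^{i+p})\bigr)\le p
\]
because $\eta$ is non-increasing with values in $[0,1]$. This proves the claim. Choose an integer $C\ge m_N+2+\sum_{j\ge N}\Delta_j$.

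Now let $\lambda(U)\le2^{-s}$, and take $M$ from Lemma \ref{lem-gambler}. We define sets $S_N,S_{N+1},\dots$ recursively. Given $S_i$ for $N\le i<j$, let $d_j\in\D_j(\alpha,\beta)$ be the bet \eqref{eq-bet} determined by $N$, $M$, and these sets. Since $f_j$ tames $d_j$, Lemma \ref{lem-entropy} provides a set $S'_j$ of size at most $s_j$. Let
\[
S_j=\{\sigma\in S'_j:\mu(\sigma)\ge2^{-\gamma n_j}\}.
\]
Define $g_j(x)=\log d_j^{f_j}(x\uh n_{j+1})$ if $x\uh n_j\notin S_j$, and $g_j(x)=0$ otherwise. The strings in $S'_j\setminus S_j$ have total measure at most $s_j2^{-\gamma n_j}$, and $\log d_j\le m_j+2$. Lemma \ref{lem-entropy} therefore gives
\begin{equation}\label{eq-gain}
\int g_j\,d\mu\le\Delta_j.
\end{equation}

Fix $J\ge N$, and put $W_J=m_N+2+\sum_{j=N}^Jg_j$. For $x\in\cs$, let $I(x)$ be the set of $j\in[N,J]$ such that $x$ is alive at stage $j$ and $x\uh n_j\notin S_j$. For the other $j\in[N,J]$ we have $g_j(x)=0$. If $j\ge N$ and $j+1\in I(x)$, then $j\in I(x)$ and $|Y_{j+1}(x)|\le m_j$, so that $M_j(Y_{j+1}(x))=M_{j+1}(Y_{j+1}(x))$. Hence $I(x)$ is an initial segment of $[N,J]$, and the sum telescopes. If $I(x)$ is non-empty and has largest element $j'$, then
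\begin{equation}\label{eq-telescope}
W_J(x)=m_N+2+\log M_{j'}(Y_{j'+1}(x))-\log M_N(Y_N(x))\ge\log M_{j'}(Y_{j'+1}(x)).
\end{equation}
If $I(x)$ is empty, then $W_J(x)=m_N+2$. In both cases $W_J(x)\ge0$.

Suppose that $x\in U^\sharp$, with a witness $J_0\le J$. If $x$ is good at stage $j$, then $x\uh n_j\notin S_j$. Thus $J_0\in I(x)$, and so $j'\ge J_0$. As $|Y_{J_0+1}(x)|\le m_{J_0}\le m_{j'}$, the string $Y_{j'+1}(x)\uh m_{j'}$ extends $Y_{J_0+1}(x)$, and its cylinder is contained in $U$. By \eqref{eq-telescope}, $W_J(x)\ge s$.

By \eqref{eq-gain} we have $\int W_J\,d\mu\le C$. Markov's inequality shows that the elements of $U^\sharp$ with a witness at most $J$ have measure at most $C/s$. It remains to let $J\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-scheme}]
The conditions $C_j$ are decidable by construction. By Lemma \ref{lem-deletion}, each active pair excludes a proportion of at most $2^{b_j+3\cdot2^{k_j}-L_j}\le4^{-j-1}$ of the tables $f_j$. There are at most $j$ active pairs, and (i) follows.

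For (ii), the right side of \eqref{eq-gap} is at most $1$, by Proposition \ref{prop-basic}(i) with $R=\lambda$. Choose rationals $\alpha<\beta<\gamma$ strictly between the two sides of \eqref{eq-gap}. Choose $N$ so that at every stage $j\ge N$ the pair $(\alpha,\beta)$ is active, $C_j$ holds, and $x$ is good. Let $C$ be as in Lemma \ref{lem-transfer}.

Let $(U_s)_{s\in\omega}$ be a $\lambda$-test relative to $z$. The sets $U_s^\sharp$ are uniformly $\Sigma^{0,z}_1$, since $z$ computes $f$ and $\mu$, and the relation $\llb y\rrb\subseteq U_s$ is $z$-c.e.\ by compactness. By Lemma \ref{lem-transfer}, $(U^\sharp_{C2^i})_{i\in\omega}$ is a $\mu$-test relative to $z$. Hence $x\notin U_s^\sharp$ for some $s$. As $x$ is good at every stage $j\ge N$, no cylinder $\llb Y_{J+1}(x)\rrb$ with $J\ge N$ is contained in $U_s$. Since $Y(x)$ is infinite and $U_s$ is open, $Y(x)\notin U_s$.
\end{proof}

\section{A universal extractor for ergodic measures}\label{sec-extractor}

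We now choose the tables computably and let the length of the output adapt to the input. This gives our main result.

\begin{theorem}\label{thm-main}
For every $\theta\in(0,1)$ there is a Turing functional $\Psi$ with the following property. If $\mu$ is any ergodic measure with $h(\mu)>0$, $z$ computes $\mu$, and $x\in\MLR^z_\mu$, then
\begin{itemize}
\item[(i)] $\Psi(x)\in\MLR^z_\lambda$, and
\item[(ii)] $\rate_\Psi(x)\ge\theta h(\mu)$.
\end{itemize}
\end{theorem}

The functional $\Psi$ has no access to $z$ or $\mu$. Even with such access, no functional satisfying (i) could have a rate above $h(\mu)$, since (i) implies $|\Psi(x\uh n)|\le K^z(x\uh n)+O(1)$.

To estimate the entropy we use a standard universal code, obtained by mixing Markov chains of all orders as in \cite{Ryabko}.

\begin{lemma}\label{lem-code}
There is a computable $c\colon\str\to\omega$ such that $c(\sigma)\le|\sigma|$ for all $\sigma$, and $c(x\uh n)/n\to h(\mu)$ whenever $\mu$ is ergodic and $x$ is $\mu$-random.
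\end{lemma}

\begin{proof}
Consider the measures under which, for some $k$, the first $k$ bits are uniform and each later bit is generated from the preceding $k$ bits by fixed positive rational transition probabilities. List them effectively as $R_0=\lambda,R_1,R_2,\dots$, and put
\[
c(\sigma)=\min_{i\le|\sigma|}\bigl(i+\lceil-\log R_i(\sigma)\rceil\bigr).
\]
Taking $i=0$ shows that $c(\sigma)\le|\sigma|$. The measure $R=\sum_i2^{-i-1}R_i$ is computable, and $2^{-c(\sigma)}\le2R(\sigma)$. By Proposition \ref{prop-basic}(i) and Theorem \ref{thm-smb}(ii), $\liminf_nc(x\uh n)/n\ge h(\mu)$.

Conversely, if $R_i$ has order $k$, then by Theorem \ref{thm-smb}(i),
\[
-\frac1n\log R_i(x\uh n)\longrightarrow-\sum_{\sigma\in\bits^k}\sum_{a\in\bits}\mu(\sigma a)\log R_i(a\mid\sigma).
\]
The infimum of the right side over all $R_i$ of order $k$ is $H_{k+1}-H_k$, which tends to $h(\mu)$. Hence $\limsup_nc(x\uh n)/n\le h(\mu)$.
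\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Increasing $\theta$, we may assume that it is rational. Choose a rational $\rho\in(1,2]$ with $\theta\rho<1$. Define
\[
t_0(x)=0,\qquad t_{j+1}(x)=\max\bigl\{t_j(x),\lfloor\theta\rho\,c(x\uh n_j)\rfloor\bigr\}.
\]
Then $t_{j+1}(x)$ depends only on $x\uh n_j$ and is at most $n_j$. Let $V_j=\bits^{n_j}$ and
\[
o_j(u,v)=v\uh\bigl(t_{j+1}(u)-t_j(u)\bigr).
\]
These maps are fair, so we have a scheme. Let $f_j$ be the first table that, together with $f_0,\dots,f_{j-1}$, satisfies $C_j$. It exists by Theorem \ref{thm-scheme}(i), and the sequence $f$ is computable.

The string $Y_{j+1}(x)$ has length $t_{j+1}(x)$ and depends only on $x\uh n_j$. We may therefore define a Turing functional by setting $\Psi(\epsilon)=\epsilon$ and
\[
\Psi(x\uh n)=Y_{j+1}(x)\qquad\text{for }n_j\le n<n_{j+1}.
\]
Let $\mu$, $z$, and $x$ be as in the statement. By Lemma \ref{lem-code}, $t_{j+1}(x)/n_j\to\theta\rho\,h(\mu)$. Since $n_{j+1}/n_j\to\rho$, this gives (ii), and in particular $\Psi(x)=Y(x)$ is infinite. The two sides of \eqref{eq-gap} are $\theta\rho\,h(\mu)$ and $h(\mu)$, by Theorem \ref{thm-smb}(ii). So (i) follows from Theorem \ref{thm-scheme}(ii).
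\end{proof}

The theorem has a consequence that makes no mention of algorithmic randomness.

\begin{corollary}
Let $\Psi$ be as in Theorem \ref{thm-main}, and let $\mu$ be a stationary measure almost all of whose ergodic components have positive entropy. Then $\mu_\Psi\ll\lambda$. That is, every almost sure property of fair coin tossing holds almost surely for the output of $\Psi$.
\end{corollary}

\begin{proof}
For ergodic $\mu$, apply Remark \ref{rmk-ac}. In general, integrate over the ergodic decomposition.
\end{proof}

\begin{remark}
The tables are found by exhaustive search. We do not know whether $\Psi$ can be made to run in polynomial time.
\end{remark}

\section{The image of an ergodic measure under a random continuous function}\label{sec-rcf}

In the previous section we searched for tables satisfying the conditions $C_j$. The code of a random continuous function supplies such tables automatically. In the following theorem no independence between $F$ and $\mu$ is assumed, so $\mu$ may be designed with complete knowledge of $F$.

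\begin{theorem}\label{thm-rcf}
Let $F=F_\xi$, where $\xi$ is random. Let $\mu$ be any ergodic measure with $h(\mu)>0$, let $z$ compute $\xi$ and $\mu$, and let $x\in\MLR^z_\mu$.
\begin{itemize}
\item[(i)] $|F(x\uh n)|/n\to2/3$.
\item[(ii)] If $h(\mu)>2/3$, then $F(x)\in\MLR^z_\lambda$.
\item[(iii)] If $h(\mu)\le2/3$, then $K^z(F(x)\uh m)/m\to\frac32h(\mu)$.
\end{itemize}
\end{theorem}

\begin{proof}
Fix a rational $\rho\in(1,2]$ and put $r_j=n_{j+1}-n_j$, so that $r_j\ge(\rho-1)\rho^j$. Let $V_j$ be the set of $\{0,1,2\}$-labelings of the non-empty strings of length at most $r_j$. For $\sigma\in\bits^{n_j}$, let $f_j(\sigma)$ be the labeling that gives $\tau$ the label that $\xi$ gives to $\sigma\tau$. Then $z$ computes $f$.

Under the uniform measure on codes, the tables $f_j$ are independent and uniformly distributed. For any scheme with this $\rho$ and these sets $V_j$, the codes violating $C_j$ thus form a clopen set of measure at most $2^{-j-1}$, computably in $j$. Since $\xi$ is random, Solovay's criterion shows that $f$ satisfies all but finitely many $C_j$. So Theorem \ref{thm-scheme}(ii) applies to every such scheme, and the right side of \eqref{eq-gap} is $h(\mu)$. We will use three schemes.

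For the first, let $o_j(u,v)$ be obtained by reading the labels of $v$ along the path $u[n_j,n_{j+1})$ and erasing every $2$. This map is fair, and
\[
F(x\uh n_j)=F(x\uh1)^\frown Y_j(x).
\]

(i) Call $v$ \emph{atypical for $u$} if $|o_j(u,v)|$ differs from $\frac23r_j$ by more than $r_j^{2/3}$. By Hoeffding's inequality, the proportion of such $v$ is at most $2\exp(-2r_j^{1/3})$. For all large $j$, this is at most $2^{-j-1}$ and $|V_j|\ge2^j$, so at most $\lfloor2^{-j}|V_j|\rfloor$ elements of $V_j$ are atypical for $u$. For these $j$ we can compute a map $o'_j(u,\cdot)$ that
\begin{itemize}
\item takes each value in $\bits^j$ exactly $\lfloor2^{-j}|V_j|\rfloor$ times,
\item takes the value $\epsilon$ on the remaining elements of $V_j$, and
\item takes the value $0^j$ on every $v$ that is atypical for $u$.
\end{itemize}
For the finitely many other $j$, let $o'_j$ be constantly $\epsilon$. This is our second scheme. Its outputs satisfy $|Y'_{j+1}(x)|\le j^2$, so \eqref{eq-gap} holds.

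Suppose that $f_j(x\uh n_j)$ is atypical for $x\uh n_{j+1}$ for infinitely many $j$. Then $Y'(x)$ is infinite, and hence random by Theorem \ref{thm-scheme}. But for infinitely many $j$ it contains $0^j$ starting at a position at most $j^2$. As $\sum_j(j^2+1)2^{-j}<\infty$, this contradicts Proposition \ref{prop-basic}(ii). Therefore
\begin{equation}\label{eq-typical}
|Y_{j+1}(x)|-|Y_j(x)|=\bigl(\tfrac23+o(1)\bigr)r_j,
\end{equation}
and $|F(x\uh n_j)|/n_j\to2/3$. All limit points of $|F(x\uh n)|/n$ thus lie between $\frac{2}{3\rho}$ and $\frac{2\rho}{3}$. Since $\rho$ was arbitrary, (i) follows.

(ii) Choose $\rho$ with $\frac23\rho<h(\mu)$. By (i), the first scheme satisfies \eqref{eq-gap}. Hence $Y(x)\in\MLR^z_\lambda$, and prefixing at most one bit gives $F(x)\in\MLR^z_\lambda$.

(iii) By (i), $F(x)\uh m$ can be computed from $z$, $m$, and an initial segment of $x$ of length $(\frac32+o(1))m$. By Theorem \ref{thm-smb}(ii), $\limsup_mK^z(F(x)\uh m)/m\le\frac32h(\mu)$.

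For the lower bound, take a rational $\kappa$ with $0<\kappa<h(\mu)$, and choose $\rho$ with $\kappa\rho<h(\mu)$. The third scheme is given by $o''_j(u,v)=o_j(u,v)\uh\lfloor\kappa r_j\rfloor$, which is again fair. Since $\kappa<2/3$, equation \eqref{eq-typical} gives $|Y''_j(x)|/n_j\to\kappa$. So \eqref{eq-gap} holds, $Y''(x)\in\MLR^z_\lambda$, and $K^z(Y''_j(x))\ge(\kappa-o(1))n_j$.

Given a large $m$, choose $j$ with $|F(x\uh n_j)|\le m<|F(x\uh n_{j+1})|$. Then $m\le(\frac23\rho+o(1))n_j$. The string $Y''_j(x)$ can be computed from $F(x)\uh m$ and the numbers $|F(x\uh n_i)|$ for $i\le j$, which take $O(j^2)=o(n_j)$ bits to describe. Hence
\[
\liminf_{m\to\infty}\frac{K^z(F(x)\uh m)}{m}\ge\frac{3\kappa}{2\rho}.
\]
Letting $\rho\to1$ and $\kappa\to h(\mu)$ completes the proof.
\end{proof}

\begin{corollary}\label{cor-dichotomy}
Let $F$ be a random continuous function and let $\mu$ be ergodic. If $h(\mu)>2/3$, then $\mu_F\ll\lambda$. If $0<h(\mu)<2/3$, then $\mu_F$ and $\lambda$ are mutually singular.
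\end{corollary}

\begin{proof}
The first statement follows from Theorem \ref{thm-rcf}(ii) and Remark \ref{rmk-ac}. In the second case, Theorem \ref{thm-rcf}(iii) and Proposition \ref{prop-basic}(iii) give $\mu_F(\MLR^z_\lambda)=0$.
\end{proof}

Recall that a \emph{subshift} is a non-empty closed set $X\subseteq\cs$ with $T(X)\subseteq X$. The case $X=\cs$ of the next result is the theorem of Culver and Porter \cite{CP} mentioned in the introduction.

\begin{corollary}
If $F$ is a random continuous function, then $\lambda(F(X))>0$ for every subshift $X$ of topological entropy greater than $2/3$.
\end{corollary}

\begin{proof}
By the variational principle \cite{Walters}, $X$ carries an ergodic measure $\mu$ with $h(\mu)>2/3$. The compact set $F(X)$ has $\mu_F$-measure one, so Corollary \ref{cor-dichotomy} applies.
\end{proof}

\section{The limits of universal extraction}\label{sec-limits}

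Theorem \ref{thm-main} loses a fraction of the entropy, excludes measures of entropy zero, and produces output that is random without being exactly uniformly distributed. We now show that each of these features is necessary. The first two are consequences of the following theorem. Like Shields's theorem on redundancy rates \cite{Shields}, it exploits the fact that a source can appear to have more entropy than it does for an arbitrarily long time.

\begin{theorem}\label{thm-impossible}
Let $0\le h_0<1$ and let $\Psi$ be a Turing functional. Suppose that for every Markov measure $\mu$ with $h(\mu)>h_0$ there is a constant $r>h_0$ such that $\rate_\Psi(x)>r$ for $\mu$-almost every $x$. Then there is an atomless ergodic measure $\nu$ with $h(\nu)\ge h_0$ such that, for $\nu$-almost every $x$, $\Psi(x)$ is not Martin-L\"of random.
\end{theorem}

\begin{proof}
Let $\mathcal K$ be the compact space of stationary measures of entropy at least $h_0$. The Markov measures of entropy greater than $h_0$ are dense in $\mathcal K$, as one sees by mixing in a small multiple of $\lambda$ and taking Markov approximations. In particular, the ergodic measures of full support form a dense $G_\delta$ subset of $\mathcal K$. These measures are atomless. Put
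\[
E_s=\{x:(\exists n)\ K(\Psi(x\uh n))<|\Psi(x\uh n)|-s\},\qquad\mathcal O_s=\{\nu\in\mathcal K:\nu(E_s)>1-2^{-s}\}.
\]
The sets $E_s$ are open and decreasing, and $\Psi$ maps no point of $\bigcap_sE_s$ to a random sequence. Each $\mathcal O_s$ is open in $\mathcal K$. By the Baire category theorem, it suffices to show that each $\mathcal O_s$ is dense.

Fix $s$. Let $\mathcal N$ be a set of measures that meets $\mathcal K$ and is defined by finitely many strict rational bounds on the measures of cylinders. Choose a Markov measure $\mu\in\mathcal N$ with $h(\mu)>h_0$, and a rational $r$ as in the hypothesis. Choose rationals $a$ and $\kappa$ and a positive integer $p$ with
\[
h_0<\kappa a<a<\min\{r,h(\mu)\}\qquad\text{and}\qquad(p+1)a<pr.
\]
For $\ell\ge1$, a \emph{codebook} is a list $B$ of $N=2^{\lceil a\ell\rceil}$ strings of length $\ell$. Let $\nu_B$ be the stationary measure obtained by concatenating independent, uniformly chosen entries of $B$ and then deleting the first $t$ bits, where $t$ is uniform in $\{0,\dots,\ell-1\}$. Consider the conditions
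\begin{itemize}
\item[(a)] at least $\kappa N$ entries occur only once in $B$;
\item[(b)] $\nu_B\in\mathcal N$;
\item[(c)] $\nu_B(A_\ell)<2^{-s}$, where $A_\ell=\{x:|\Psi(x\uh p\ell)|<rp\ell\}$.
\end{itemize}
We claim that if the entries of $B$ are drawn independently according to $\mu$, then each condition holds with probability tending to $1$ as $\ell\to\infty$.

For (a), fix $a'$ with $a<a'<h(\mu)$. By the Shannon--McMillan--Breiman theorem, with probability tending to $1$ a given entry has $\mu$-measure at most $2^{-a'\ell}$. In that case it is repeated with probability at most $N2^{-a'\ell}$. So the expected proportion of repeated entries tends to $0$.

For (b), $\nu_B(\sigma)$ differs by $O(|\sigma|/\ell)$ from the average frequency of $\sigma$ in the entries of $B$. This average converges in mean to $\mu(\sigma)$, by the ergodic theorem.

For (c), the first $p\ell$ bits of a sample from $\nu_B$ lie within $p+1$ chosen entries. Their indices are distinct except with probability at most $(p+1)^2/N$. When the indices are distinct, averaging over $B$ and using \eqref{eq-markov} shows that the concatenation of these entries has distribution at most $D^p\mu$. By stationarity of $\mu$, the mean of $\nu_B(A_\ell)$ is at most $(p+1)^2/N+D^p\mu(A_\ell)$. This tends to $0$ by the choice of $r$, and the claim follows.

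Conditions (a)--(c) are decidable. Hence for all large $\ell$ the first codebook $B$ that satisfies them exists and can be computed from $\ell$. By (a), a uniformly chosen entry of $B$ has entropy at least $\kappa\log N$, so $h(\nu_B)\ge\kappa a>h_0$. Thus $\nu_B\in\mathcal K\cap\mathcal N$. For $\nu_B$-almost every $x$, the string $x\uh p\ell$ is determined by $\ell$, $t$, and $p+1$ indices. Therefore, when $\ell$ is large,
\[
K(\Psi(x\uh p\ell))\le(p+1)a\ell+O(\log\ell)<rp\ell-s.
\]
Together with (c), this gives $\nu_B\in\mathcal O_s$.
\end{proof}

\begin{corollary}
Theorem \ref{thm-main} is false for $\theta=1$. For every $\theta\in(0,1)$, it becomes false if the assumption $h(\mu)>0$ is replaced by the assumption that $\mu$ is atomless.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm-impossible} with $h_0=1/2$ for the first statement and with $h_0=0$ for the second.
\end{proof}

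Exactly uniform output is incompatible with any positive rate, even for Markov measures of nearly full entropy, as long as their order is not bounded.

\begin{proposition}
Let $0<\delta<1$, and let $\Phi$ be a functional such that $\mu_\Phi=\lambda$ for every Markov measure $\mu$ with $h(\mu)\ge1-\delta$. Then $|\Phi(\sigma)|\le\log(|\sigma|/\delta)$ for every non-empty string $\sigma$.
\end{proposition}

\begin{proof}
Let $n=|\sigma|$, and let $\pi$ be the stationary measure on the orbit of $\sigma\sigma\sigma\cdots$. The $n$-th Markov approximation $\mu$ of $(1-\delta)\lambda+\delta\pi$ has entropy at least $1-\delta$. Hence $2^{-|\Phi(\sigma)|}=\mu_\Phi(\Phi(\sigma))\ge\mu(\sigma)\ge\delta/n$.
\end{proof}

If no rate is demanded, then entropy zero and exact uniformity can both be accommodated. The reason is that von Neumann's identity $\mu(01)=\mu(10)$ requires only stationarity, so his trick can be repeated on first-return maps.

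\begin{theorem}\label{thm-exact}
There is a Turing functional $\Phi$ such that $\mu_\Phi=\lambda$ for every atomless stationary measure $\mu$.
\end{theorem}

\begin{proof}
Throughout, $\mu$ ranges over the atomless stationary measures. Call a $\Sigma^0_1$ class $B$ \emph{almost decidable} if it comes with a disjoint $\Sigma^0_1$ class $B^*$ such that $\mu(B\cup B^*)=1$ for all $\mu$. We show how to compute from such a pair two disjoint almost decidable classes $B_0,B_1\subseteq B$ with $\mu(B_0)=\mu(B_1)=\mu(B)/2$ for all $\mu$.

Let $(i_k)_{k\in\omega}$ be a computable sequence in which every natural number occurs infinitely often. Put $E_0=B$ and $E_0^*=B^*$. Given $E_k$, $E_k^*$, and $a,b\in\bits$, let $A_k^{ab}$ be the set of $x\in E_k$ such that $x(i_k)=a$ and, for some $t\ge1$,
\[
Tx,\dots,T^{t-1}x\in E_k^*,\qquad T^tx\in E_k,\qquad(T^tx)(i_k)=b.
\]
These four classes are $\Sigma^0_1$ and disjoint. By Poincar\'e recurrence they cover $E_k$ up to a $\mu$-null set. The first-return map of $E_k$ preserves the restriction of $\mu$ to $E_k$, so
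\[
\mu(A_k^{00})+\mu(A_k^{01})=\mu(A_k^{00})+\mu(A_k^{10}).
\]
Put $E_{k+1}=A_k^{00}\cup A_k^{11}$ and $E_{k+1}^*=E_k^*\cup A_k^{01}\cup A_k^{10}$. Then $B_0=\bigcup_kA_k^{01}$ and $B_1=\bigcup_kA_k^{10}$ are disjoint $\Sigma^0_1$ subsets of $B$ of equal measure.

Up to a null set, the rest of $B$ is $E=\bigcap_kE_k$. Almost every $x\in E$ has a first return time $t$ to $E$. For all large $k$, this $t$ is also its first return time to $E_k$, and so $x(i_k)=(T^tx)(i_k)$. It follows that $x=T^tx$. There are only countably many periodic sequences, so $\mu(E)=0$. We may therefore take $B_0^*=B^*\cup B_1$ and $B_1^*=B^*\cup B_0$.

Starting from $B_\epsilon=\cs$ and splitting repeatedly, we obtain uniformly $\Sigma^0_1$ classes $B_\tau$ with $\mu(B_\tau)=2^{-|\tau|}$, where $B_{\tau0}$ and $B_{\tau1}$ are disjoint subsets of $B_\tau$. Let $\Phi(\sigma)$ be the longest $\tau$ with $|\tau|\le|\sigma|$ such that $\llb\sigma\rrb\subseteq B_\tau$ is seen within $|\sigma|$ steps, or $\epsilon$ if there is none. Then $\Phi(x)\succeq\tau$ if and only if $x\in B_\tau$, and so $\mu_\Phi=\lambda$.
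\end{proof}

Thus both of the principles used in \cite{CP} hold with one map and one target measure for all atomless stationary measures.

\begin{corollary}
There is a Turing functional $\Phi$ such that $\Phi(\MLR^z_\mu)=\MLR^z_\lambda$ whenever $\mu$ is an atomless stationary measure and $z$ computes $\mu$. In particular, every sequence that is random for such a measure computes a Martin-L\"of random sequence.
\end{corollary}

\begin{proof}
Combine Theorems \ref{thm-exact} and \ref{thm-por}.
\end{proof}

\end{document}
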